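\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\H{\mathcal{H}}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\Om{\Omega}
\def\de{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\vphi{\varphi}
\def\pa{\partial}
\def\ov{\overline}
\def\Div{{\rm div}\,}
\def\Id{{\rm Id}}
\def\dist{{\rm dist}}
\def\weakstar{\stackrel{*}{\rightharpoonup}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Alexandrov's theorem via Gaussian averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delgadino and Maggi that a
volume-constrained critical point of the perimeter, in the class of sets of
finite perimeter, is a finite union of equal balls. The proof tests the first
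variation with Gaussians. It needs no regularity theory for the boundary, no
maximum principle and no principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Critical points among sets of finite perimeter}
Two classical theorems single out the ball in the Euclidean isoperimetric
problem. By De Giorgi \cite{DG} it is the only minimizer among sets of finite
perimeter, and by Alexandrov \cite{Alexandrov} it is the only critical point
among bounded connected open sets with smooth boundary. The passage to critical
points of finite perimeter, which may have singularities, was made by Delgadino
and Maggi \cite[Theorem 1]{DM}. The purpose of this paper is to give an
elementary proof of their result.

\begin{theorem}[Delgadino--Maggi]\label{thm main}
Let $n\ge1$. A set $\Om\subset\R^{n+1}$ of finite perimeter and finite volume is
a critical point of the isoperimetric problem if and only if it agrees, up to a
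set of volume zero, with a finite union of disjoint open balls of equal radii.
\end{theorem}

\begin{remark}
{\rm No boundedness, connectedness or regularity is assumed, and the balls may be
tangent to one another. The compactness theorem for sets with almost constant
mean curvature \cite[Corollary 2]{DM} follows from Theorem \ref{thm main} and
Reshetnyak's continuity theorem, so its proof is shortened as well.}
\end{remark}

Let us fix the terminology. We write $|\Om|$, $P(\Om)$, $\pa^*\Om$ and $\nu$ for
the volume, perimeter, reduced boundary and outer unit normal of $\Om$, and we
set $\mu=\H^n\llcorner\pa^*\Om$. We call $\Om$ a {\it critical point} if
$(d/dt)|_{t=0}P(f_t(\Om))=0$ for every smooth family of diffeomorphisms $f_t$,
equal to the identity outside a compact set, with $f_0=\Id$ and
$|f_t(\Om)|=|\Om|$. As recalled in section \ref{section sofp}, this means that
for some $\l\in\R$
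\begin{equation}\label{cmc}
\int\big(\Div X-\nu\cdot\nabla X[\nu]\big)\,d\mu=\l\int X\cdot\nu\,d\mu
\qquad\forall X\in C^1_c(\R^{n+1};\R^{n+1})\,.
\end{equation}

The proof in \cite{DM} adapts the argument of Montiel and Ros \cite{MR} for the
Heintze--Karcher inequality. It relies on Allard's regularity theorem
\cite{Allard}, on the $C^{1,1}$-rectifiability of the level sets of the distance
function, and on Sch\"atzle's strong maximum principle for varifolds
\cite{Schatzle}. A second approach, due to Santilli \cite{Santilli}, was
developed by De Rosa, Kolasi\'nski and Santilli \cite{DKS} for anisotropic
energies and by Maggi and Santilli \cite{MS} for warped products; see also
\cite{HS}. It needs only the weak maximum principle. In exchange it uses the
curvature theory of arbitrary closed sets, a Lusin-type property of their normal
bundles \cite{SantilliBMS}, and sets of positive reach. Both approaches first
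construct principal curvatures almost everywhere, and then control the normal
segments issuing from the singular set.

The proof given here does neither. Apart from the definitions and the first
variation formulas, the only fact about sets of finite perimeter that it uses is
De Giorgi's theorem on blow-ups at the reduced boundary. The remaining tools are
Rademacher's theorem and Weyl's lemma. We treat only the Euclidean perimeter, and
make no claim about the more general settings of \cite{DKS,MS}.

\subsection{The distance function argument}\label{section smooth}
We start from the smooth case. Let $\Om$ be a bounded open set whose boundary is
smooth, with principal curvatures satisfying $\k_1+\dots+\k_n=n$. Testing
\eqref{cmc} with $X(x)=x$ gives $P(\Om)=(n+1)|\Om|$. Let $u=\dist(\cdot,\pa\Om)$,
and let $\xi(y)=y-u(y)\nabla u(y)$ be the point of $\pa\Om$ nearest to $y\in\Om$.
Away from the cut locus
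\begin{equation}\label{div smooth}
\Div\xi=\sum_{i=1}^n\frac1{1-u\,\k_i}\ge\frac n{1-u}\,,
\end{equation}
and the inequality persists in $\Om$ in the sense of distributions. It can be
rewritten as
\begin{equation}\label{lap smooth}
-\Delta w\ge n+1\,,\qquad\mbox{where}\quad w=u-\frac{u^2}2\,.
\end{equation}
Since $|\nabla w|\le1$, the integral of $-\Delta w$ over $\Om$ is at most
$P(\Om)=(n+1)|\Om|$. So \eqref{lap smooth} is an equality, and $w$ is smooth.
Taking the Laplacian of $|\nabla w|^2=1-2w$ then gives $\nabla^2w=-\Id$, and each
component of $\Om$ is a unit ball.

The ingredients of this argument are classical. Inequality \eqref{div smooth} is
the Laplacian form of the Heintze--Karcher comparison \cite{HK,Kasue}, which also
serves as a weak notion of mean curvature bound in metric measure spaces
\cite{Ketterer}. Combining such a comparison with $P(\Om)=(n+1)|\Om|$ is the
strategy of \cite{Ros,MR}, and the last computation is the one familiar from
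Weinberger \cite{Weinberger} and Reilly \cite{Reilly}.

\subsection{The distance function argument revisited}
The two ends of \eqref{div smooth} make sense for any open set. We shall compare
them directly, without the curvatures in the middle. As in Laplace's method, we
replace the nearest point $\xi(y)$ by the barycenter $\xi_\e(y)=\la x\ra$ of the
probability measure proportional to $e^{-|x-y|^2/2\e}\,d\mu(x)$, where
$\la\cdot\ra$ denotes the average with respect to this measure. The map $\xi_\e$
is smooth, and its divergence is $1/\e$ times the variance of the measure.
Testing \eqref{cmc}, with $\l=n$, on two explicit vector fields and applying the
Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{cr intro}
\big(1-\la(x-y)\cdot\nu\ra\big)\,\Div\xi_\e\ge n\,\big(1-\la(x-\xi_\e)\cdot\nu\ra\big)^2\,.
\end{equation}
This way of bounding a variance from below is borrowed from the proof of the
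Cram\'er--Rao inequality in statistics.

Inequality \eqref{cr intro} turns into \eqref{div smooth} as $\e\to0^+$, provided
that $\la(x-y)\cdot\nu\ra\to u(y)$. Here lies the real difficulty of the theorem.
Near a singular point several sheets of $\pa\Om$ may come together with
alternating orientations, and the average at a given $y$ may see all of them. We
deal with this by integrating in $y$ and exchanging the order of integration.
Then only points $x$ of the reduced boundary have to be examined, and for those
the blow-up theorem suffices. The singular set never has to be studied.

To justify the limit we need a lower bound on the Gaussian mass of $\mu$, which
comes from a third test field (Lemma \ref{lemma lower}). This bound is a Gaussian
version of Zhu's moving-centre monotonicity formula, and the motion of the center
and the choice of the field follow \cite[Section 2]{Zhu}; for a fixed center the
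quantity involved is Huisken's Gaussian density \cite{Huisken}. The same bound
shows that $\Om$ may be taken open and bounded, and it yields the estimate of
$\int_\Om(-\Delta w)$ by $P(\Om)$. To our knowledge, the derivation of
\eqref{div smooth} from \eqref{cr intro}, including the treatment of the
orientation, is new.

\subsection{Organization of the paper}
Section \ref{section background} states the facts that we quote and draws the
first consequences of \eqref{cmc}. Theorem \ref{thm main} is proved in section
\ref{section proof}.

\section{Background material and first estimates}\label{section background}

\subsection{Sets of finite perimeter}\label{section sofp}
Sets of volume zero correspond to the empty union in Theorem \ref{thm main}, so
from now on $0<|\Om|<\infty$ and $P(\Om)<\infty$. We use the following standard
facts, for which we refer to \cite[Chapters 15 and 17]{Maggi}.

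\medskip

\noindent{\it (i) Divergence theorem}: The measure $\mu$ has total mass
$P(\Om)>0$, the normal $\nu:\pa^*\Om\to\SS^n$ is a Borel map, and
\begin{equation}\label{gauss green}
\int_\Om\Div X=\int X\cdot\nu\,d\mu\qquad\forall X\in C^1_c(\R^{n+1};\R^{n+1})\,.
\end{equation}
Changing $\Om$ on a set of volume zero does not affect $\pa^*\Om$, $\nu$ or $\mu$.

\medskip

\noindent{\it (ii) Blow-ups}: For every $x\in\pa^*\Om$, as $r\to0^+$,
\begin{equation}\label{blowup}
\frac{\Om-x}r\to\{z:z\cdot\nu(x)<0\}\quad\mbox{in $L^1_{\rm loc}$}\,,\qquad
\H^n\llcorner\frac{\pa^*\Om-x}r\weakstar\H^n\llcorner\nu(x)^\perp\,.
\end{equation}

\medskip

\noindent{\it (iii) First variations}: If $f_t$ has initial velocity $X$, then the
derivatives at $t=0$ of $P(f_t(\Om))$ and $|f_t(\Om)|$ are, respectively, the
integrals on the left and on the right of \eqref{cmc}.

\medskip

By (iii), condition \eqref{cmc} implies criticality. Conversely, fix a smooth
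compactly supported field $Y$ with $\int Y\cdot\nu\,d\mu=1$. Given another such
field $X$, the implicit function theorem provides $s(t)$, with $s(0)=0$ and
$s'(0)=-\int X\cdot\nu\,d\mu$, such that $\Id+tX+s(t)Y$ preserves the volume of
$\Om$. Criticality along this family is \eqref{cmc}, with $\l$ equal to the
left-hand side of \eqref{cmc} evaluated at $Y$. Fields of class $C^1_c$ are
reached by approximation.

\subsection{Gaussian averages}
For $y\in\R^{n+1}$ and $\e>0$ we set
\[
Z_\e(y)=\int\frac{e^{-|x-y|^2/2\e}}{(2\pi\e)^{n/2}}\,d\mu(x)\,,\qquad
p_\e(x,y)=\frac{e^{-|x-y|^2/2\e}}{(2\pi\e)^{n/2}\,Z_\e(y)}\,,
\]
so that $p_\e(\cdot,y)\,\mu$ is a probability measure. The corresponding average is
\[
\la f\ra_{y,\e}=\int f(x)\,p_\e(x,y)\,d\mu(x)\,.
\]
Inside the brackets $x$ is always the integration variable, $\nu=\nu(x)$, and
$v^\top=v-(v\cdot\nu)\,\nu$ is the tangential part of a vector $v$. We also let
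$u(y)=\dist(y,\pa^*\Om)$.

\begin{lemma}\label{lemma identity}
If \eqref{cmc} holds, then for all $y,z\in\R^{n+1}$ and $\e>0$
\begin{equation}\label{identity}
\big\la(x-y)^\top\cdot(x-z)\big\ra_{y,\e}
=\e\,\Big(n-\l\,\big\la(x-z)\cdot\nu\big\ra_{y,\e}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The field $X(x)=e^{-|x-y|^2/2\e}\,(x-z)$ is bounded together with its gradient,
and $\mu$ is finite. By a cut-off, $X$ is therefore admissible in \eqref{cmc}. It
remains to observe that
\[
\Div X-\nu\cdot\nabla X[\nu]
=e^{-|x-y|^2/2\e}\,\Big(n-\frac{(x-y)^\top\cdot(x-z)}\e\Big)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma lower}
If \eqref{cmc} holds, then for all $y\in\R^{n+1}$ and $\e>0$
\begin{equation}\label{lower}
Z_\e(y)\ge G_\e(u(y))\,,\qquad\mbox{where}\quad
G_\e(s)=\exp\Big(-\frac{s^2}{2\e}-\frac{|\l|\,s}2-|\l|\sqrt{n\e}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove $Z_\e(y)\ge G_\e(|y-x_0|)$ for each $x_0\in\pa^*\Om$, and by
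a translation we may take $x_0=0$. Set $v=y/\e$ and, for $t>0$,
\[
F(t)=e^{t|v|^2/2}\,Z_t(tv)=(2\pi t)^{-n/2}\int e^{-|x|^2/2t+v\cdot x}\,d\mu(x)\,,
\qquad m(t)=\la|x|^2\ra_{tv,t}\,.
\]
Differentiating under the integral sign, we find $2t\,F'/F=m/t-n$. We now apply
\eqref{identity} with $(tv,-tv,t)$ in place of $(y,z,\e)$. Since
$(x-tv)^\top\cdot(x+tv)=|x^\top|^2-t^2|v^\top|^2\le|x|^2$, we get
\[
\frac mt-n\ge-|\l|\,\la|x+tv|\ra_{tv,t}\ge-|\l|\,\big(\sqrt m+t|v|\big)\,.
\]
If $m\le nt$ we can replace $\sqrt m$ by $\sqrt{nt}$ on the right, while if $m>nt$
the left-hand side is positive. In both cases
\begin{equation}\label{ode}
(\log F)'(t)\ge-\frac{|\l|}2\,\Big(\sqrt{\frac nt}+|v|\Big)\,.
\end{equation}
By the second limit in \eqref{blowup},
\begin{align*}
\liminf_{t\to0^+}F(t)
&=\liminf_{t\to0^+}\int_{\pa^*\Om/\sqrt t}
\frac{e^{-|z|^2/2+\sqrt t\,v\cdot z}}{(2\pi)^{n/2}}\,d\H^n(z)
\ge\int_{\nu(0)^\perp}\frac{e^{-|z|^2/2}}{(2\pi)^{n/2}}\,d\H^n(z)=1\,.
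\end{align*}
Integrating \eqref{ode} over $(0,\e)$ gives
$\log F(\e)\ge-|\l|\,(\sqrt{n\e}+|y|/2)$. As $F(\e)=e^{|y|^2/2\e}Z_\e(y)$, this is
the claim.
\end{proof}

\subsection{First properties of critical points}

\begin{lemma}\label{lemma open}
If \eqref{cmc} holds, then, after a change on a set of volume zero, $\Om$ is open
and bounded and $\pa\Om=\ov{\pa^*\Om}$. Moreover $n\,P(\Om)=\l\,(n+1)\,|\Om|$.
\end{lemma}

\begin{proof}
Let $K=\ov{\pa^*\Om}$. By \eqref{lower}, $Z_\e\ge e^{-|\l|\sqrt{n\e}}$ on $K$.
Since $Z_1(y)\to0$ as $|y|\to\infty$ by dominated convergence, $K$ is bounded.
Since $\int_{\R^{n+1}}Z_\e=\sqrt{2\pi\e}\,P(\Om)\to0$ as $\e\to0^+$, we also have
$|K|=0$.

By \eqref{gauss green}, $1_\Om$ is a.e.\ constant on each connected component of
$\R^{n+1}\setminus K$. We replace $\Om$ by the union of the components on which
this constant is $1$. The new set is open and $\pa\Om\subset K$, while
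$K\subset\pa\Om$ by the first limit in \eqref{blowup}. It is bounded, because the
exterior of a ball containing $K$ is connected and has infinite volume. Finally,
we test \eqref{cmc} and \eqref{gauss green} with a field equal to $x$ near
$\ov\Om$, and obtain $n\,P(\Om)=\l\int x\cdot\nu\,d\mu=\l\,(n+1)\,|\Om|$.
\end{proof}

\section{Critical points are unions of balls}\label{section proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The boundaries of finitely many disjoint open balls of radius $r$ meet in
finitely many points, and each of them satisfies \eqref{cmc} with $\l=n/r$. The
union of the balls is therefore a critical point.

Conversely, let $\Om$ be a critical point, normalized as in Lemma
\ref{lemma open}, so that $u=\dist(\cdot,\pa\Om)$ and $\l>0$. After a dilation we
have
\begin{equation}\label{minkowski}
\l=n\,,\qquad P(\Om)=(n+1)\,|\Om|\,.
\end{equation}
Let $D$ be the diameter of $\Om$. From now on $y\in\Om$ and $\e\in(0,1)$, we write
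$\la\cdot\ra$ for $\la\cdot\ra_{y,\e}$, and $C$ denotes constants depending only on
$n$ and $D$.

\bigskip

\noindent{\it Preliminary estimates}: Set $a_\e(y)=\la(x-y)\cdot\nu\ra$. The choice
$z=y$ in \eqref{identity} gives
\begin{equation}\label{tilt}
\la|(x-y)^\top|^2\ra=n\,\e\,(1-a_\e(y))\le C\,\e\,,
\end{equation}
while \eqref{lower} gives
\begin{equation}\label{kernel}
p_\e(x,y)\le\frac C{\e^{n/2}}\,\exp\Big(-\frac{|x-y|^2-u(y)^2}{2\e}\Big)\,.
\end{equation}
For $x\in\pa\Om$ the exponential in \eqref{kernel} is at most $1$. Moreover, for
each $\de>0$, \eqref{kernel} shows that the mass given by $p_\e(\cdot,y)\,\mu$ to
$\{x:|x-y|\ge u(y)+\de\}$ vanishes as $\e\to0^+$. Hence
\begin{equation}\label{laplace1}
\lim_{\e\to0^+}\la|x-y|\ra=u(y)\qquad\forall y\in\Om\,.
\end{equation}
By Rademacher's theorem $u$ is differentiable at a.e.\ $y\in\Om$. If $x\in\pa\Om$
is nearest to such a point $y$, then $|\cdot-x|$ touches $u$ from above at $y$, and
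so $\nabla u(y)=(y-x)/u(y)$. Thus $|\nabla u(y)|=1$, and the only nearest point is
$\xi(y)=y-u(y)\nabla u(y)$. Since $\pa\Om$ is compact, the same concentration
property gives
\begin{equation}\label{laplace2}
\lim_{\e\to0^+}\la|x-\xi(y)|\ra=0\qquad\mbox{for a.e.\ $y\in\Om$}\,.
\end{equation}

\bigskip

\noindent{\it Step one}: We prove that
\begin{equation}\label{orientation}
a_\e\to u\qquad\mbox{in $L^1(\Om)$ as $\e\to0^+$}\,.
\end{equation}
Let $q_\e(y)=\la1_{\{(x-y)\cdot\nu<0\}}\ra$ be the weight of the wrongly oriented
part of the boundary. For $x\in\pa^*\Om$ we have
\[
0\le|x-y|-(x-y)\cdot\nu\le|(x-y)^\top|+2D\,1_{\{(x-y)\cdot\nu<0\}}\,.
\]
By \eqref{tilt}, \eqref{laplace1} and dominated convergence, it is thus enough to
show that $\int_\Om q_\e\to0$.

Fix $R>0$. By \eqref{tilt} and Chebyshev's inequality, the points $x$ with
$|(x-y)^\top|>R\sqrt\e$ contribute at most $C/R^2$ to $q_\e(y)$. For the remaining
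points we exchange the order of integration. With $x\in\pa^*\Om$ fixed, the
relevant $y\in\Om$ have the form
\[
y=x+t\,\nu(x)+\sqrt\e\,z\,,\qquad 0<t\le D\,,\quad z\in\nu(x)^\perp\,,\quad|z|\le R\,,
\]
and $dy=\e^{n/2}\,dt\,dz$. This Jacobian cancels the factor $\e^{-n/2}$ in
\eqref{kernel}, and we obtain
\begin{equation}\label{tube}
\int_\Om q_\e\le\frac{C\,|\Om|}{R^2}
+C\int d\mu(x)\int_0^Ddt\int_{\{z\in\nu(x)^\perp:|z|\le R\}}
1_\Om(y)\,\exp\Big(-\frac{|x-y|^2-u(y)^2}{2\e}\Big)\,dz\,.
\end{equation}
The integrand is at most $1$. We claim that it tends to $0$ for every fixed
$(x,t,z)$. Note that $y\to y_0=x+t\,\nu(x)$ as $\e\to0^+$. If $y_0\notin\ov\Om$,
then $1_\Om(y)=0$ for small $\e$. If $y_0\in\ov\Om$, then $u(y_0)<t$. Indeed,
otherwise the open ball $B_t(y_0)$ would meet $\ov\Om$ but not $\pa\Om$, and so it
would be contained in $\Om$. This contradicts \eqref{blowup}, because the blow-up of
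$B_t(y_0)$ at $x$ is the half-space on the side of $\nu(x)$. Therefore
$|x-y|^2-u(y)^2\to t^2-u(y_0)^2>0$, and the claim follows.

By dominated convergence the last term in \eqref{tube} vanishes as $\e\to0^+$.
Letting $R\to\infty$, we obtain \eqref{orientation}.

\bigskip

\noindent{\it Step two}: Let $w=u-u^2/2$. We prove that $u\le1$ in $\Om$, and that
\begin{equation}\label{super}
L(\psi):=\int_\Om\big(\nabla w\cdot\nabla\psi-(n+1)\,\psi\big)\ge0
\end{equation}
for every Lipschitz function $\psi\ge0$ with compact support in $\Om$.

Set $\xi_\e(y)=\la x\ra$ and $b_\e(y)=\la(x-\xi_\e(y))\cdot\nu\ra$. The maps
$\xi_\e$ are smooth and uniformly bounded, and \eqref{laplace2} implies that
$\xi_\e\to\xi$ and $b_\e\to0$ a.e.\ in $\Om$. From
$\nabla_y\,p_\e=p_\e\,(x-\xi_\e)/\e$ we compute
\begin{equation}\label{variance}
\Div\xi_\e=\frac1\e\,\la x\cdot(x-\xi_\e)\ra=\frac1\e\,\la|x-\xi_\e|^2\ra\ge0\,.
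\end{equation}
The choice $z=\xi_\e(y)$ in \eqref{identity} and the Cauchy--Schwarz inequality
give
\[
n^2\e^2\,(1-b_\e)^2=\big\la(x-y)^\top\cdot(x-\xi_\e)\big\ra^2
\le\la|(x-y)^\top|^2\ra\,\la|x-\xi_\e|^2\ra\,.
\]
By \eqref{tilt} and \eqref{variance} this is \eqref{cr intro}, that is
\begin{equation}\label{cr}
(1-a_\e)\,\Div\xi_\e\ge n\,(1-b_\e)^2\qquad\mbox{in $\Om$}\,.
\end{equation}
By step one, $a_{\e_j}\to u$ a.e.\ along some sequence $\e_j\to0^+$. Since
$a_\e\le1$ by \eqref{tilt}, and $u$ is continuous, we have $u\le1$ in $\Om$. Also
$u<1$ a.e., because $\nabla u$ cannot be a unit vector at a maximum point. Hence
\eqref{cr} gives $\liminf_j\Div\xi_{\e_j}\ge n/(1-u)$ a.e. If $\vphi\ge0$ is
Lipschitz with compact support in $\Om$, then \eqref{variance} allows us to use
Fatou's lemma, and
\begin{equation}\label{div weak}
\int_\Om\frac{n\,\vphi}{1-u}\le\liminf_{j\to\infty}\int_\Om\vphi\,\Div\xi_{\e_j}
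=-\int_\Om\xi\cdot\nabla\vphi
=\int_\Om\big((n+1)\,\vphi+u\,\nabla u\cdot\nabla\vphi\big)\,.
\end{equation}
We take $\vphi=\psi\,(1-u)/u$. As $|\nabla u|=1$ and $\nabla w=(1-u)\nabla u$
a.e., we have $u\,\nabla u\cdot\nabla\vphi=\nabla w\cdot\nabla\psi-\psi/u$. The
left-hand side of \eqref{div weak} becomes $\int_\Om n\psi/u$, and the right-hand
side becomes $\int_\Om n\psi/u+L(\psi)$. This proves \eqref{super}.

\bigskip

\noindent{\it Step three}: We prove that $\Delta w=-(n+1)$ in $\Om$, in the sense of
distributions. With $G_\e$ as in \eqref{lower}, define on $\Om$
\[
\psi_\e=\big(\chi_\e(u)-\e\big)_+\,,\qquad\mbox{where}\quad
\chi_\e(s)=\frac2{\sqrt{2\pi\e}}\int_0^sG_\e(r)\,dr\,.
\]
The function $\chi_\e$ is increasing, with $\chi_\e(0)=0$ and $\chi_\e\le1$, and the
substitution $r=\sqrt\e\,\rho$ shows that $\chi_\e(s)\to1$ for every $s>0$. So
$\psi_\e$ is Lipschitz with compact support in $\Om$, $0\le\psi_\e\le1$, and
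$\psi_\e\to1$ locally uniformly in $\Om$. By \eqref{lower} and Fubini's theorem,
\[
\int_\Om|\nabla\psi_\e|\le\frac2{\sqrt{2\pi\e}}\int_\Om Z_\e
=2\int d\mu(x)\int_{(\Om-x)/\sqrt\e}\frac{e^{-|z|^2/2}}{(2\pi)^{(n+1)/2}}\,dz\,.
\]
The inner integral is at most $1$, and it tends to $1/2$ by \eqref{blowup}. Thus
the right-hand side tends to $P(\Om)$. Since $|\nabla w|=1-u\le1$, we deduce from
\eqref{minkowski} that
\[
\limsup_{\e\to0^+}L(\psi_\e)\le P(\Om)-(n+1)\,|\Om|=0\,.
\]
Now let $\psi\in C^\infty_c(\Om)$ with $|\psi|\le1/2$. For small $\e$ we have
$\psi_\e\pm\psi\ge0$, so that $|L(\psi)|\le L(\psi_\e)$ by \eqref{super}. Hence
$L(\psi)=0$, as claimed.

\bigskip

\noindent{\it Conclusion of the proof}: By step three and Weyl's lemma, $w$ is smooth
in $\Om$. The identity
\begin{equation}\label{eikonal}
|\nabla w|^2=(1-u)^2=1-2w
\end{equation}
holds a.e., and therefore everywhere, in $\Om$. Taking its Laplacian, and using that
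$\Delta w$ is constant, we find $|\nabla^2w|^2=-\Delta w=n+1$. Consequently
\[
|\nabla^2w+\Id|^2=|\nabla^2w|^2+2\,\Delta w+(n+1)=0\,.
\]
On a connected component $A$ of $\Om$ we thus have $\nabla w(y)=c-y$ for some
$c\in\R^{n+1}$, and \eqref{eikonal} becomes $|y-c|=1-u(y)$. Since $u>0$ in $A$ and
$u=0$ on $\pa A$, it follows that $A\subset B_1(c)$ and $\pa A\subset\pa B_1(c)$.
Hence $A=B_1(c)$. Every component of $\Om$ is a unit ball, and there are finitely
many of them because $|\Om|<\infty$.
\end{proof}

\end{document}
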